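\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\vep}{\varepsilon}
\newcommand{\vp}{\varphi}
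\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gr}{\operatorname{Gr}}

\begin{document}

\title[Decorated geometric crystals and crystal bases]
{Decorated Geometric Crystals, Crystal Bases and Rational Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a geometric crystal of finite type is unipotent exactly when its products with the standard one are geometric crystals. For such crystals, every positive decoration cuts out a crystal base, which proves a conjecture of Berenstein and Kazhdan in a stronger form. In untwisted affine types with at least three nodes, the positive decorated crystals with this product property are governed by rational loops. In simply-laced indefinite types there are none.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kashiwara's crystal bases \cite{K} have a birational counterpart, the geometric crystals of Berenstein and Kazhdan \cite{BK}, which Nakashima carried over to Kac--Moody algebras \cite{N1}. A geometric crystal is a variety $X$ with functions $\gamma_i,\vep_i,\vp_i$ and with $\C^\times$-actions $e_i^c$ obeying the Verma relations. A \emph{decoration} \cite{BK2} is a function $f$ such that
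\begin{equation}\label{dec}
f(e_i^cx)=f(x)+(c-1)\vp_i(x)+(c^{-1}-1)\vep_i(x).
\end{equation}
If all the data are subtraction-free, the piecewise linear inequality $\tilde f\ge0$ defines a crystal $B_f$.

Much is known about particular examples. On the Borel subgroup $B^-$ one obtains the highest weight crystals $B(\lambda)$ \cite{BK2}. Nakashima \cite{N3} computed this decoration for the classical groups in terms of monomial realizations, and an algorithm for it is given in \cite{KKN}. In affine types, geometric crystals and their loop matrices appear in \cite{KNO,KNO2,LP}. Decorations giving Kirillov--Reshetikhin crystals were found by Frieden \cite{F} and recently by Okado \cite{O}.

In this article we start from the axioms instead. We ask which decorated geometric crystals exist, and when $B_f$ is a crystal base. The axioms alone are too weak: $B_f$ need not come from a module (Example \ref{bad}), and geometric crystals are not closed under products \cite[Remark 2.21]{BK2}. To get products, Berenstein and Kazhdan introduced unipotent crystals, which carry a map to $B^-$ as an additional datum. The epsilon systems of \cite{N2} are additional data of a similar kind in type $A$.

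We shall see that no additional datum is needed. We introduce a rank two condition, \emph{coherence}, which is equivalent to the Verma relations for $B^-\times X\times B^-$ in each rank two subdiagram. It plays the part that Stembridge's axioms \cite{St} play for crystal graphs. The results are the following.
\begin{enumerate}
\item In finite type, $X$ is coherent if and only if it is induced from a unipotent crystal (Theorem \ref{main1}). So these form the largest class of geometric crystals which contains $B^-$ and is closed under products.
\item In finite type, if $X$ is positive, decorated and coherent, then $B_f$ is a disjoint union of crystals $B(\lambda)$ (Theorem \ref{main2}). Berenstein and Kazhdan conjectured this for strongly positive unipotent bicrystals \cite[Introduction]{BK2}. We need neither the bicrystal nor strong positivity.
\item In untwisted affine type other than $A_1^{(1)}$, such an $X$ has level zero and maps canonically to a group of rational loops. The image of a general orbit is determined by a tuple of Drinfeld polynomials and is a product of fundamental loop crystals. The decoration is a fixed character of the loop group plus an invariant (Theorem \ref{main3}).
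\item If the Dynkin diagram is connected and properly contains such an affine diagram, no such $X$ exists (Theorem \ref{main4}). This covers all simply-laced indefinite types.
\end{enumerate}
Some cases are left open. We do not treat $A_1^{(1)}$, the twisted affine types, or the indefinite types outside (iv). Statement (iii) is a necessary condition: we do not prove that the loop crystals have positive structures.

Sections 2 and 3 fix the notation and recall the known results. In Sect.~4 we prove (i) from the Liouville theorem for flag varieties. In Sect.~5 we prove (ii) by showing that transport along $U$-orbits is subtraction-free. Sect.~6 contains (iii) and (iv).

\section{Preliminaries and Notations}

Let $A=(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix, with $\alpha_j(h_i)=a_{ij}$. We assume throughout that $a_{ij}a_{ji}\le3$ for $i\ne j$. Let $\n$ be the positive part of its Kac--Moody algebra. It is presented by the generators $e_i$ and the Serre relations \cite[Theorem 9.11]{Kac}, and it is graded by height. Let $\chi$ be the character of $\n$ with $\chi(e_i)=1$ for all $i$.

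For $A$ of finite type, $G$ is the adjoint group and $\g$ its Lie algebra. We write $B=TU$ and $B^-$ for the opposite Borel subgroups and $x_i(a)=\exp(ae_i)$. We regard $\chi$ also as a character of $U$. For a word $\bi=(i_1,\dots,i_l)$ put
\[
x_\bi(\ba)=x_{i_1}(a_1)\cdots x_{i_l}(a_l).
\]
If $\bi$ is a reduced word of the longest element $w_0$, then $x_\bi$ is birational onto $U$, and the $a_k$ are called Lusztig coordinates. The generalized minors $\Delta_{w\Lambda_i,\Lambda_i}$ and $\Delta_{\Lambda_i}=\Delta_{\Lambda_i,\Lambda_i}$ are as in \cite{FZ}. We use only their ratios for a fixed $i$, and these are defined on $G$. For a subset $J\subset I$ of finite type, $U_J$ and $B_J^-$ are the groups attached to the submatrix $A_J$.

All varieties are irreducible and finite dimensional over $\C$.

\section{Decorated geometric crystals}

The references for this section are \cite{BK,BK2}. Our $\vep_i$ and $\vp_i$ are normalized as in \cite{N3}; they are the inverses of those in \cite{BK2}.

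\subsection{Definitions}

A \emph{pre-crystal} is a variety $X$ with unital rational $\C^\times$-actions $e_i^c$ and non-zero rational functions $\gamma_i,\vep_i$ $(i\in I)$ such that
\[
\gamma_j(e_i^cx)=c^{a_{ij}}\gamma_j(x),\qquad \vep_i(e_i^cx)=c^{-1}\vep_i(x).
\]
Put $\vp_i=\gamma_i\vep_i$ and $e_\bi^\bc=e_{i_1}^{c_1}\cdots e_{i_l}^{c_l}$. For $i\ne j$, let $\bi,\bj$ be the two reduced words of the longest element of $\langle s_i,s_j\rangle$. The \emph{Verma relation} is
\begin{equation}\label{verma}
e_\bi^{\bc(t)}=e_\bj^{\bc'(t)}\qquad(t\in(\C^\times)^2).
\end{equation}
Here $\bc(t)$ and $\bc'(t)$ list the values at $t$ of the positive roots of the rank two system, in the orders given by $\bi$ and $\bj$. For example, in type $A_2$ it reads $e_i^{t_1}e_j^{t_1t_2}e_i^{t_2}=e_j^{t_2}e_i^{t_1t_2}e_j^{t_1}$. A \emph{geometric crystal} is a pre-crystal satisfying all these relations. A \emph{decoration} is a rational function satisfying \eqref{dec}. A function is \emph{invariant} if all $e_i^c$ preserve it.

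We call the passage from $x$ to $e_i^cx$ a \emph{step} with \emph{multiplier} $c$. Its \emph{input} $a$ and \emph{output} $a'$ are
\begin{equation}\label{io}
a=(c-1)\vp_i(x),\qquad a'=(1-c^{-1})\vep_i(x)=\frac{a\,\vep_i(x)}{\vp_i(x)+a}.
\end{equation}
The step adds $a$ to $\vp_i$ and subtracts $a'$ from $\vep_i$. Hence inputs and outputs add up when steps with the same $i$ are composed, and $x_i(a)\cdot x:=e_i^cx$ is an action of the additive group. Condition \eqref{dec} says that a step adds $a-a'$ to $f$.

The \emph{product} $X\times Y$ of two pre-crystals is defined by $\gamma_i(x,y)=\gamma_i(x)\gamma_i(y)$ and
\begin{equation}\label{prod}
\frac1{\vp_i(x,y)}=\frac1{\vp_i(x)}+\frac1{\gamma_i(x)\vp_i(y)}.
\end{equation}
A step on $(x,y)$ with input $a$ is the step on $x$ with input $a$, followed by the step on $y$ whose input is the output of the first. The multiplier is the product of the two multipliers. The sum of decorations of $X$ and $Y$ is a decoration of $X\times Y$.

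\subsection{Unipotent crystals}

Let $A$ be of finite type. Suppose that $b\in B^-$ projects to $\left(\begin{smallmatrix}b_{11}&0\\b_{21}&b_{22}\end{smallmatrix}\right)$ in the $i$-th rank one quotient. Put $\vp_i(b)=b_{11}/b_{21}$ and $\vep_i(b)=b_{22}/b_{21}$. Then $B^-$ is a geometric crystal whose steps are given by
\begin{equation}\label{step}
x_i(a)\,b=(e_i^cb)\,x_i(a').
\end{equation}
This step multiplies the torus part of $b$ by $\alpha_i^\vee(c)$.

A \emph{unipotent crystal} is a variety $X$ with a rational $U$-action and an equivariant rational map $\bb\colon X\to B^-\subset G/U$. Suppose that the pull-backs of all $\vp_i$ are defined. Then the pull-backs of $\gamma_i,\vep_i$ and the actions of $x_i(a)$ make $X$ a geometric crystal, said to be \emph{induced}. A product of induced crystals is induced, with the map $\bb(x)\bb(y)$ \cite{BK}.

\subsection{Positive structure and ultra-discretization}

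A rational function on a torus is \emph{positive} if it is a quotient of non-zero Laurent polynomials with non-negative coefficients. A decorated pre-crystal is \emph{positive} if it is given a birational chart $(\C^\times)^d$ in which $\gamma_i,\vep_i,f$ and the components of $(c,x)\mapsto e_i^cx$ are positive. Products of positive decorated pre-crystals are positive.

For $\xi\in\Z^d$ let $v_\xi$ be the monomial valuation, so that $v_\xi(\sum g_mx^m)=\min\{\langle m,\xi\rangle\mid g_m\ne0\}$. The \emph{ultra-discretization} of a positive function $g$ is $\tilde g(\xi)=v_\xi(g)$. This operation respects composition of positive maps. For a positive decorated geometric crystal, the set
\[
B_f=\{\xi\in\Z^d\mid\tilde f(\xi)\ge0\}
\]
is a normal crystal for the Langlands dual algebra \cite{BK2}. Normality means only that $\tilde\vep_i$ and $\tilde\vp_i$ are the distances to the ends of the $i$-string.

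In finite type, the standard chart of $B^-$ is
\[
b=t\,\Theta(\bc),\qquad t\in T,\qquad \Theta(\bc)=\prod_k\exp(c_kf_{i_k})\,\alpha_{i_k}^\vee(c_k^{-1})\in U\bar w_0U,
\]
for a reduced word of $w_0$. The standard decoration is $f_B(ut\bar w_0u')=\chi(u)+\chi(u')$. We use the following two known results.

\begin{thm}[\cite{BK2}]\label{known}
In this chart $(B^-,f_B)$ is positive. The part of $B_{f_B}$ on which $\tilde t$ has a given value is empty or a highest weight crystal $B(\lambda)$. For $\tilde t=0$ it is $B(0)$.
\end{thm}

\begin{pro}[\cite{BZ,FZ}]\label{charts}
For general $b\in B^-$ define $u(b)\in U$ by $b\in u(b)\bar w_0B$. Each of the following systems of functions is expressed through each of the others by positive rational functions:
\begin{enumerate}
\item the coordinates $\alpha_i(t),c_k$ of the standard chart;
\item the $\gamma_i$ and the Lusztig coordinates of $u(b)$, for any reduced word;
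\item the $\gamma_i$ and the ratios $\Delta_{w\Lambda_i,\Lambda_i}(b)/\Delta_{\Lambda_i}(b)$, for $w\in W$ and $i\in I$.
\end{enumerate}
\end{pro}

This is the Chamber Ansatz together with the positivity of the twist map.

\begin{ex}\label{bad}
In type $A_2$ take coordinates $t_1,t_2,t_3,s$. Let $e_i^c$ multiply $(t_i,t_{i+1})$ by $(c,c^{-1})$, and put
\[
\vp_i=t_i+\frac s{t_{i+1}},\qquad \vep_i=t_{i+1}+\frac s{t_i},\qquad f=\sum_{k=1}^3\Bigl(t_k+\frac s{t_k}\Bigr).
\]
This is a positive decorated geometric crystal. The part of $B_f$ with $\tilde s=2$ and $\sum\tilde t_k=3$ has seven elements, whose weights are zero and the six roots. No $\mathfrak{sl}_3$-module has this character.
\end{ex}

\section{Coherent crystals}

\subsection{Main theorem}

Let $J=\{i,j\}$, and let $\bi,\bj$ be as in \eqref{verma}, of length $m$. Suppose that the steps of $e_\bi^\bc$, applied to $x$, have inputs $\ba$ and outputs $\ba'$. We call $x_\bi(\ba)\in U_J$ the \emph{total input} and $x_\bi(\ba')\in U_J$ the \emph{total output}. For fixed general $x$, each of $\ba,\ba',\bc$ determines the other two birationally, by \eqref{io}.

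\begin{df}
A pre-crystal $X$ is \emph{coherent} if the following holds for every $J=\{i,j\}$. For general $x\in X$ and $u\in U_J$, the sequences of steps of types $\bi$ and $\bj$ which start at $x$ and have total input $u$ end at the same point and have the same total output.
\end{df}

\begin{thm}\label{main1}
For a pre-crystal $X$, conditions {\rm(i)} and {\rm(ii)} below are equivalent, and they imply that $X$ is a geometric crystal. If $A$ is of finite type, they are also equivalent to {\rm(iii)}.
\begin{enumerate}
\item For every $J=\{i,j\}$, the product $B_J^-\times X\times B_J^-$ satisfies the Verma relation.
\item $X$ is coherent.
\item $X$ is induced from a unipotent crystal.
\end{enumerate}
\end{thm}

\subsection{Vector fields}

Let $K=\C(X)$ and $\n_K=K\otimes\n$. Let $D_i$ be the derivation of $K$ which generates $e_i^c$. Then $E_i=\vp_i^{-1}D_i$ generates $x_i(a)$. For $\beta=\sum n_i\alpha_i$ write $\gamma^\beta=\prod\gamma_i^{n_i}$.

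\begin{lem}\label{kappa}
Let $X$ be coherent. There are a Lie homomorphism $y\mapsto L_y$ from $\n$ to the derivations of $K$ and a linear map $\kappa\colon\n\to\n_K$ such that $L_{e_i}=-E_i$, $\kappa(e_i)=\gamma_i^{-1}e_i$ and
\begin{equation}\label{cocycle}
\kappa[y,y']=[\kappa y,\kappa y']+L_y(\kappa y')-L_{y'}(\kappa y).
\end{equation}
For $y$ of weight $\beta$ we have
\begin{equation}\label{tri}
\kappa y=\gamma^{-\beta}y+(\text{terms of lower height}).
\end{equation}
If $f$ is a decoration, then
\begin{equation}\label{df}
L_yf=\chi(\kappa y)-\chi(y).
\end{equation}
\end{lem}

\begin{proof}
Fix $J=\{i,j\}$ and put $Z=X\times U_J$. Let $x_i(a)$ act on $Z$ by $(x,u')\mapsto(x_i(a)\cdot x,\,x_i(a')u')$. The generator of this action is $\hat E_i=E_i+\gamma_i^{-1}e_i^R$, where $e_i^R$ is the right invariant vector field.

By coherence, $\bi$ and $\bj$ define the same dominant rational map $U_J\times Z\to Z$. One of these words begins with $i$ and the other with $j$. So the map relates the fields $e_i^R,e_j^R$ on its first factor to $\hat E_i,\hat E_j$, which therefore satisfy the Serre relations. Since $y\mapsto-y^R$ is a Lie homomorphism, the assignment $e_i\mapsto-E_i+\gamma_i^{-1}e_i$ extends to a homomorphism $y\mapsto L_y+\kappa y$ from $\n$ to $\operatorname{Der}K\ltimes\n_K$. This is \eqref{cocycle}.

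Formulas \eqref{tri} and \eqref{df} hold for $y=e_i$, and \eqref{cocycle} carries them to brackets.
\end{proof}

We extend $L$ and $\kappa$ to $\n_K$ by $K$-linearity. By \eqref{tri}, $\kappa$ is then bijective.

\subsection{A Liouville theorem}

The next lemma is the rigidity of multicontact maps, due to Yamaguchi \cite{Y} and to Cowling, De Mari, Kor\'anyi and Reimann \cite{CDKR}. We include a proof of the form we need. Regard $U$ as the open cell of $B^-\backslash G$. The line field $\ell_i$ spanned by $e_i^R$ is tangent to the fibers of the $i$-th $\mathbb P^1$-fibration, so it is $G$-invariant.

\begin{lem}\label{liou}
Let $G$ be simple of rank at least two. Let $\pi\colon(U,1)\to(U,1)$ be a germ of biholomorphism preserving every $\ell_i$. Then there is a unique $b\in B^-$ such that $B^-\pi(u)=B^-ub$.
\end{lem}

\begin{proof}
Let $\fP\supset\g$ be the Lie algebra of polynomial vector fields on $U$ which preserve every $\ell_i$. We first show that $\fP=\g$.

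The weights of $\fP$ are at most the highest root $\theta$. A field commuting with $\n\subset\g$ has the form $y^R$. It lies in $\fP$ only if $[y,e_i]\in\C e_i$ for all $i$, which forces $y\in\g_\theta$. Hence $\fP$ embeds in the dual Verma module $M^\vee(\theta)$. So $\fP/\g$ embeds in
\[
\bigoplus_iM^\vee\bigl(\theta-(\theta(h_i)+1)\alpha_i\bigr).
\]
If $\fP\ne\g$, one of these highest weights occurs in $\fP/\g$. Since the rank is at least two, all of them have height $\ge0$.

So let $\xi\in\fP$ be homogeneous of height $k\ge0$. Subtracting an element of $\n$, we may assume that $\xi$ vanishes at $1$. Write $[\xi,e_i^R]=g_ie_i^R$. The polynomial $g_i$ has height $k$, so it is zero if $k>0$ and constant if $k=0$. Subtracting an element of the Cartan subalgebra, we may assume that all $g_i$ vanish. Then $\xi$ is left invariant and vanishes at $1$, so $\xi=0$. Thus $\fP=\g$.

By Taylor expansion, every germ of holomorphic vector field preserving the $\ell_i$ lies in $\g$. So $\pi$ induces an automorphism of $\g$. It preserves $\fb^-$ and each $\fb^-+\C e_i$, and hence comes from an element of $B^-$. After composing with the inverse of this element, we get a germ which fixes $1$ and commutes with $\g$. Such a germ is the identity. Uniqueness holds because $G$ is adjoint.
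\end{proof}

\subsection{Proof of Theorem \ref{main1}}

{\sl {\rm(ii)}$\Rightarrow${\rm(iii)}.}
If $a_{ij}=0$, coherence says that $e_i^c$ commutes with $e_j^{c'}$ and preserves $\vep_j$. So we may construct $\bb$ for each connected component of the diagram separately. In rank one, $\bb$ is determined by $\vep_i$ and $\vp_i$. Assume now that $G$ is simple of rank at least two.

By Lemma \ref{kappa}, the fields $E_i+\gamma_i^{-1}e_i^R$ integrate to a local action of $U$ on $X\times U$, of the form $u\cdot(x,u')=(ux,\pi_x(u)u')$. It is rational, since it can be computed in Lusztig coordinates. It satisfies
\[
\pi_x(vu)=\pi_{ux}(v)\,\pi_x(u).
\]
For general $x$, the germ $\pi_x$ preserves each $\ell_i$. Its differential at $1$ is the value of $\kappa$ at $x$, which is invertible. Lemma \ref{liou} gives $\bb(x)\in B^-$ with $B^-\pi_x(u)=B^-u\bb(x)$. This equation at finitely many general $u$ determines $\bb(x)$, so $\bb$ is rational.

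The cocycle identity now gives $u\bb(x)=\bb(ux)\pi_x(u)$, so $\bb$ is equivariant. Taking $u=x_i(a)$ and comparing \eqref{io} with \eqref{step}, we find that $\bb$ preserves $\vep_i$ and $\vp_i$.

\smallskip
{\sl {\rm(ii)} or {\rm(iii)} implies {\rm(i)}.}
In either case $X$ is induced in each rank two subdiagram, by the above. Then $X$ and $B_J^-\times X\times B_J^-$ satisfy the Verma relation.

\smallskip
{\sl {\rm(i)}$\Rightarrow${\rm(ii)}.}
Put $Y=B_J^-$ and apply both sides of \eqref{verma} to a general point $(y_1,x,y_2)$. The group $U_J$ acts generically freely on $Y$. So the two total inputs of $y_1$ agree. By \eqref{step} its two total outputs agree, and these are the total inputs of $x$. The two total inputs of $y_2$ agree for the same reason, and these are the total outputs of $x$. The end points in $X$ agree by assumption. It remains to see that the map $(y_1,x,y_2,t)\mapsto(x,\ba)$ is dominant, where $\ba$ is the sequence of inputs of $x$ along $\bi$.

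Fix general inputs $\ba$ and put $u_k=x_{i_k}(a_k)\cdots x_{i_m}(a_m)$. The multipliers of $y\in Y$ are
\[
c_k(y)=\Delta_{\Lambda_{i_k}}(u_ky)/\Delta_{\Lambda_{i_k}}(u_{k+1}y).
\]
At $y=1$, the differential of $c_k$ along the unipotent radical is a non-zero multiple of the Killing pairing with $\Ad(u_{k+1}^{-1})e_{i_k}=u_1^{-1}\partial u_1/\partial a_k$. These $m$ vectors are independent because $x_\bi$ is birational. So $y\mapsto\bc(y)$ is dominant. The same holds when general outputs are prescribed: by \eqref{step}, passing to $y^{-1}$ exchanges inputs and outputs and inverts the multipliers.

Now take $(x,\ba)$ general, with outputs $\ba'$ and multipliers $\bc(x)$. Take $t$ with all $c_k(t)\ne1$. The product of two dense open subsets of $(\C^\times)^m$ is the whole torus. So we can choose $y_1$ with outputs $\ba$ and $y_2$ with inputs $\ba'$ such that $\bc(y_1)\bc(x)\bc(y_2)=\bc(t)$. All steps of $e_\bi^{\bc(t)}$ are then defined at $(y_1,x,y_2)$, and this point is sent to $(x,\ba)$. \qed

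\section{Crystal bases in finite type}

\subsection{Main theorem}

\begin{thm}\label{main2}
Let $A$ be of finite type and let $(X,f)$ be positive, decorated and coherent. Then $B_f$ is a disjoint union of highest weight crystals $B(\lambda)$ of the Langlands dual algebra.
\end{thm}

For general $A$, the theorem applies to the restriction of $B_f$ to every subdiagram of finite type.

\smallskip
{\sl Remark.}
In \cite{BK2} a strongly positive unipotent bicrystal gives a crystal $\bigsqcup\mathcal B^\lambda$ with morphisms $\mathcal B^\lambda\to B(\lambda)$. It is conjectured there that $\mathcal B^\lambda$ is a union of copies of $B(\lambda)$. This crystal is $B_f$ for a positive decorated induced crystal, so the conjecture follows from Theorem \ref{main2}.

\subsection{Positive transport}

In this subsection $X$ is positive and induced, and $\bb(x)\in Bw_0B$ for general $x$. Put $u(x)=u(\bb(x))$. The map $u\colon X\to U$ is equivariant for left multiplication, and in particular dominant.

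\begin{lem}\label{bpos}
The map $\bb$ is positive for the standard chart, and the Lusztig coordinates of $u(x)$ are positive functions on $X$.
\end{lem}

\begin{proof}
Let $w=s_{j_l}\cdots s_{j_1}$ be reduced, and consider
\[
g=\Delta_{\Lambda_i}\bigl(x_{j_1}(a_1)\cdots x_{j_l}(a_l)\bb(x)\bigr)/\Delta_{\Lambda_i}(\bb(x)).
\]
By \eqref{step}, $g$ is the product of the multipliers of the steps with $j_k=i$. Every multiplier has the form $1+a_k/\vp_{j_k}$, evaluated at the current point. So $g$ is positive in $(\ba,x)$.

On the other hand, $g$ is a polynomial in $\ba$. Its lexicographically leading coefficient is $\Delta_{w\Lambda_i,\Lambda_i}(\bb(x))/\Delta_{\Lambda_i}(\bb(x))$. Indeed, applying the maximal divided powers of $f_{j_1},\dots,f_{j_l}$ in turn to the highest weight vector gives the extremal vector of weight $w\Lambda_i$. The corresponding minor is not identically zero, since $u$ is dominant. The leading coefficient of a positive function is positive, and Proposition \ref{charts} finishes the proof.
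\end{proof}

Since $u$ is equivariant, $X$ is birational to $U\times Z$, with $U$ acting on the first factor only. Let $\rho(x,u')$ be the point obtained from $x$ by replacing its first component by $u'$.

\begin{lem}\label{transport}
The map $\rho\colon X\times U\to X$ is positive, when $U$ is given Lusztig coordinates.
\end{lem}

\begin{proof}
Let $u=x_\bi(\ba)$ and $u'=x_\bi(\ba')$, where $\bi$ is a reduced word of $w_0$. Put
\[
S=\sum_k(a_k+a_k'),\qquad v=x_\bi(CS,\dots,CS),
\]
where $C$ is a large constant. We claim that the Lusztig coordinates of $vu^{-1}$ and $vu'^{-1}$ are positive in $(\ba,\ba')$.

The coordinates of $x_\bi(1,\dots,1)u^{-1}$ are regular at $\ba=0$ with value $1$. Write them as $P_k(\ba)/Q_k(\ba)$, where $P_k,Q_k$ are real polynomials of degree at most $r$ with constant term $1$. Conjugating by $T$, we see that the coordinates of $vu^{-1}$ are
\[
CS\cdot\frac{S^rP_k(\ba/CS)}{S^rQ_k(\ba/CS)}.
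\]
The numerator and denominator of the fraction are forms of degree $r$ which tend to $S^r$ as $C\to\infty$. All monomials of degree $r$ occur in $S^r$ with positive coefficients. This proves the claim for $u$, and the same argument applies to $u'$.

We have $\rho(x,u')=(vu'^{-1})^{-1}(vu^{-1})\cdot x$ with $u=u(x)$. The function $\vp_i$ depends only on the first component. By Proposition \ref{charts}, both $\vp_i$ and left multiplication by $x_i(a)$ are positive in Lusztig coordinates. So the multipliers $\bc$ of $vu^{-1}$ acting on $u$, and the multipliers $\bc'$ of $vu'^{-1}$ acting on $u'$, are positive in $(\ba,\ba')$. By Lemma \ref{bpos}, the map
\[
(x,u')\longmapsto(e_\bi^{\bc'})^{-1}e_\bi^{\bc}(x)
\]
is positive. It is dominant, since it returns $x$ when $u'=u(x)$. It preserves the component in $Z$ and has first component $u'$. So it equals $\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

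By Theorem \ref{main1}, $X$ is induced. We first reduce to the situation of the last subsection.

The product $X\times B^-$ with decoration $f+f_B$ is in that situation, and its crystal has the underlying set $B_f\times B_{f_B}$. Let $\eta_0$ be the unique element of $B_{f_B}$ with $\tilde t=0$. Then $B_f\times\{\eta_0\}$ is a union of components, and on it the operators move only the first factor. By \eqref{prod}, we have $\tilde\vp_i(\xi,\eta_0)=\max(\tilde\vp_i(\xi),\tilde\gamma_i(\xi))=\tilde\vp_i(\xi)$, and the weights agree. Both crystals are normal, so $B_f\times\{\eta_0\}\cong B_f$. Hence we may replace $X$ by $X\times B^-$.

Write $\bb(x)=t(x)\Theta(\bc(x))$ and define
\[
\sigma(x,\bc)=\rho\bigl(x,\,u(t(x)\Theta(\bc))\bigr).
\]
By Proposition \ref{charts} and the two lemmas, the maps $t(x)$, $\bc(x)$ and $\sigma$ are positive. By construction,
\[
\bb(\sigma(x,\bc))=t(x)\Theta(\bc),\qquad\sigma(x,\bc(x))=x,
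\]
and $\sigma(x,\cdot)$ intertwines the actions $e_i^c$ on $t(x)\Theta(\bc)$ with those on $X$.

Fix $\xi\in B_f$. Ultra-discretizing these identities, we find that $\eta\mapsto\tilde\sigma(\xi,\eta)$ is injective and that its image contains $\xi$. It commutes with all $\tilde e_i^{\pm1}$ and preserves $\tilde\gamma_i$ and $\tilde\vep_i$.

The function $\psi=f-f_B\circ\bb$ is invariant, so
\[
f(\sigma(x,\bc))=\psi(x)+f_B(t(x)\Theta(\bc)).
\]
The last term is a Laurent polynomial in $\bc$ without constant term. Indeed, the action $y\mapsto s\,y\,w_0(s)^{-1}$ of $s\in T$ on $B^-\cap U\bar w_0U$ rescales the coordinates $c_k$. The function $f_B$ is a sum of elementary characters of $u$ and $u'$, and each of them has non-zero weight for this action. Taking monomial valuations, we get
\[
\tilde f(\tilde\sigma(\xi,\eta))=\min\bigl(v_\xi(\psi),\ \tilde f_B(\tilde t(\xi),\eta)\bigr).
\]
Since $\xi\in B_f$, we have $v_\xi(\psi)\ge0$. So $\tilde\sigma(\xi,\eta)$ lies in $B_f$ if and only if $\tilde f_B(\tilde t(\xi),\eta)\ge0$. By Theorem \ref{known}, the component of $\xi$ is some $B(\lambda)$. \qed

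\section{Affine and indefinite types}

Except in Theorem \ref{main4}, $A$ is now of untwisted affine type with $I=\{0,\dots,n\}$ and $n\ge2$. Let $\delta=\sum m_i\alpha_i$ be the null root. The symbols $\g,G,B^-,U,T$ refer to the underlying finite type. Thus
\[
\n=\{y\in\g[z]\mid y(0)\in\operatorname{Lie}U\},\qquad e_0=ze_{-\theta}.
\]

\subsection{Loop crystals}

Put
\[
\hat U=\{g\in G[[z]]\mid g(0)\in U\},\qquad \hat B^-=\{g\in G[[z^{-1}]]\mid g(\infty)\in B^-\}.
\]
Let $\Omega\cong\pi_1(G)$ be the group of elements of $G[z^{\pm1}]$ which permute $e_0,\dots,e_n$. It normalizes $\hat U$ and preserves $\chi$. Using the expansions at $\infty$ and at $0$, define a group and an additive character of it by
\[
\cL=\{b\in G(\C(z))\mid b\in\hat B^-,\ b\in\hat U\Omega\},\qquad F(u\omega)=\chi(u)\quad(u\in\hat U,\ \omega\in\Omega).
\]
The functions $\gamma_i,\vep_i$ and the steps \eqref{step} are defined on $\hat B^-$ as in finite type. The steps preserve $\cL$ and add $a-a'$ to $F$.

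For $b\in\cL$ and $p\in\C^\times$, let $\lambda_p$ be the dominant coweight such that $bG[[z-p]]$ lies in the orbit $\Gr^{\lambda_p}$ of the affine Grassmannian at $p$. We call
\[
P_i(z)=\prod_p(1-z/p)^{\alpha_i(\lambda_p)}\qquad(1\le i\le n)
\]
the \emph{Drinfeld polynomials} of $b$. They are unchanged by the steps. For an $n$-tuple $\bP$ of polynomials with constant term $1$, let $\cL_\bP$ be the corresponding subset of $\cL$.

\begin{pro}\label{loops}
\begin{enumerate}
\item $\cL_\bP$ is a non-empty open subset of $\prod_p\Gr^{\lambda_p}$, and $\n$ spans its tangent spaces.
\item If $\bP\ne(1,\dots,1)$, then $(\cL_\bP,F)$ is a coherent decorated geometric crystal.
\item The multiplication $\cL_\bP\times\cL_\bQ\to\cL$ is birational onto $\cL_{\bP\bQ}$, and it respects the steps and the decorations.
\end{enumerate}
\end{pro}

\begin{proof}
(i) Take $(g_p)\in\prod\Gr^{\lambda_p}$, and let $\omega\in\Omega$ have the class $-\sum\lambda_p$. Every $G$-bundle on the affine line is trivial. So there is $b\in G(\C(z))$ with $bG[[z-p]]=g_p$ for all $p\ne0$ and with $b\in\omega\hat U$. It is unique up to right multiplication by $U^+=G[z]\cap\hat U$.

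This gives a morphism from $\prod\Gr^{\lambda_p}$ to the neutral component of Kashiwara's flag scheme $G((z^{-1}))/TU^+$, commuting with all $x_i(a)$. Since $\hat B^-\cap U^+=1$, the set $\cL_\bP$ is identified with the preimage of the open cell. This preimage is not empty: if $s_iw<w$, then $x_i(a)$ with $a\ne0$ moves the $\hat B^-$-orbit of $w$ into that of $s_iw$. Finally, $\n\supset z\g[z]$ maps onto all finite jets at finitely many points $p\ne0$.

(ii) By \eqref{step}, we only have to check that $1/\vp_i$ is not identically zero. If it were, all multipliers of type $i$ would equal $1$. A lift of $b\in\cL_\bP$ to the Kac--Moody group would then satisfy $\Delta_{\Lambda_i}(ub)=\Delta_{\Lambda_i}(b)$ for all products $u$ of elements $x_j(a)$. So it would fix the highest weight line of $V(\Lambda_i)$. Then $b$ would lie in a Levi subgroup contained in $G[z^{\pm1}]$, and $\bP$ would be trivial.

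(iii) Let $\mu_p$ be the coweights of $\bQ$. By (i), the map $(b,b')\mapsto(bG[[z-p]],\,bb'G[[z-p]])_p$ identifies $\cL_\bP\times\cL_\bQ$ with a dense subset of the product of the convolution varieties $\Gr^{\lambda_p}\tilde\times\Gr^{\mu_p}$. Convolution maps each of these birationally to $\Gr^{\lambda_p+\mu_p}$. The last assertion follows from \eqref{step} and the additivity of $F$.
\end{proof}

So every $\cL_\bP$ is a product of \emph{fundamental} loop crystals, for which $\sum\deg P_i=1$. For instance, in type $A_n^{(1)}$ the loops $\operatorname{diag}(t_0,\dots,t_n)+\sum_if_i$ with fixed $\prod t_k$ form a fundamental one, and $F=\sum t_k$.

\subsection{Main theorems}

\begin{thm}\label{main3}
Let $(X,f)$ be positive, decorated and coherent. Then $\prod_i\gamma_i^{m_i}=1$, and there is $\bb\in G(K(z))$ with the following properties.
\begin{enumerate}
\item $\bb(x)\in\cL$ for general $x$. The map $\bb$ commutes with all $e_i^c$ and preserves all $\gamma_i,\vep_i$.
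\item The function $f-F\circ\bb$ and the coefficients of the Drinfeld polynomials $\bP(x)$ of $\bb(x)$ are invariant.
\item The orbit of a general $x$ is mapped onto a dense subset of $\cL_{\bP(x)}$.
\end{enumerate}
\end{thm}

\begin{thm}\label{main4}
Let $A$ be indecomposable, and suppose that $A_J$ is of untwisted affine type for some $J\subsetneq I$. Then there is no positive decorated coherent crystal for $A$. This applies to every indecomposable indefinite $A$ with off-diagonal entries in $\{0,-1\}$.
\end{thm}

{\sl Remark.}
Positivity cannot be dropped. For any coherent $X$, put $e_i^c(x,s)=(e_i^cx,\,s+a-a')$. Then $X\times\C$ is coherent and $s$ is a decoration.

\subsection{Two lemmas}

The first lemma is the only place in this section where positivity is used. Let $\cR$ be the set of all iterated derivatives $D_{j_1}\cdots D_{j_k}$, $k\ge0$, of the functions $\vep_i$ and $\vp_i$.

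\begin{lem}\label{descent}
Let $(X,f)$ be positive, decorated and coherent, and let $s\in\n_K$. If $L_s$ annihilates $\cR$, then $L_sf=0$.
\end{lem}

\begin{proof}
The maps $e_i^c$ with $c>0$ generate a group $\Gamma$ of analytic diffeomorphisms of $\mathbb R_{>0}^d$. The functions in $\cR$ are analytic there. Write $x\sim x'$ if all of them agree at $x$ and $x'$. By Taylor expansion in $\log c$, this implies $gx\sim gx'$ for all $g\in\Gamma$. By \eqref{dec} it also implies $f(gx)-f(x)=f(gx')-f(x')$.

Suppose that $L_sf\ne0$. Passing to the real or imaginary part, we may assume that $L_s$ is real. It is a combination of iterated brackets of the $D_i$, with functions as coefficients. By the orbit theorem \cite{Su}, its integral curves through general points stay in $\Gamma$-orbits. Along such a curve $\cR$ is constant and $f$ is not.

So there are $x$ and $g\in\Gamma$ with $gx\sim x$ and $f(gx)=f(x)-\epsilon$, where $\epsilon>0$. Then $f(g^kx)=f(x)-k\epsilon$ for all $k$. This contradicts $f>0$.
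\end{proof}

Put $R=K[z]$ and $\fG=\g\otimes K(z)$. Then $\n_K$ is a free $R$-module spanning $\fG$.

\begin{lem}\label{comm}
\begin{enumerate}
\item A $K$-subalgebra $\fa\subset\n_K$ of finite codimension contains $p\,\n_K$ for some non-zero $p\in R$.
\item Let $\kappa\colon\fa\to\fa'$ be an isomorphism between two such subalgebras. There are $q\in K^\times$, $r\in K$ and a $K$-automorphism $\Phi$ of $\fG$ such that $\Phi(zy)=(qz+r)\Phi(y)$, and $\Phi=\kappa$ on $p\,\n_K$.
\end{enumerate}
\end{lem}

\begin{proof}
By Burnside's theorem there is $k$ such that the non-empty products of at most $k$ operators $\ad y$, $y\in\g$, span $\End\g$. This has the following consequence.
\begin{itemize}
\item[$(*)$] For each non-zero $p\in R$, the $K$-span of the non-empty products of at most $k$ operators from $\ad(p\,\n_K)$ contains $p'\End_R(\n_K)$ for some non-zero $p'\in R$.
\end{itemize}

(i) Consider the Weisfeiler filtration $\fa_0=\fa$, $\fa_{j+1}=\{y\in\fa_j\mid[y,\n_K]\subset\fa_j\}$. Each $\fa_j$ is an ideal of $\fa$, and $\fa_j/\fa_{j+1}$ embeds in $\operatorname{Hom}(\n_K/\fa,\n_K/\fa_j)$. So all $\fa_j$ have finite codimension. Take a non-zero $y\in\fa_k$. By $(*)$ with $p=1$, the algebra $\fa$ contains $p'\End_R(\n_K)\,y$. This proves (i).

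(ii) The subalgebra $M=\kappa(p\,\n_K)$ has finite codimension. Let $\mu=\kappa z\kappa^{-1}$, an operator on $M$ which commutes with $\ad M$. By (i) and $(*)$, it commutes with $p'\End_R(\n_K)$ for some $p'\ne0$. Applying this to operators of rank one gives
\[
\mu(p'l(y)w)=p'l(\mu y)w\qquad(y\in M,\ w\in\n_K,\ l\in\operatorname{Hom}_R(\n_K,R)).
\]
Thus $l(y)=0$ implies $l(\mu y)=0$, and so $\mu y\in K(z)y$ for all $y$. Since $\mu$ is additive and $\dim\g>1$, it is multiplication by a single $\zeta\in K(z)$.

All powers of $\mu$ preserve $M$, so $\zeta$ is a polynomial. The module $M$ is free of rank $\dim\g$ over the polynomial ring $K[\zeta]$. It has finite codimension in $\n_K$, whose rank over $K[\zeta]$ is $\deg\zeta\cdot\dim\g$. Hence $\zeta=qz+r$ with $q\ne0$. Take for $\Phi$ the semilinear extension of $\kappa|_{p\n_K}$.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}

{\sl Step 1: construction of $\Phi$.}
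Let $\fs=\{s\in\n_K\mid L_s=0\}$. It has codimension at most $\dim X$. By \eqref{cocycle}, $\fs$ is a subalgebra for the $K$-bilinear bracket, and $\kappa$ is a homomorphism on it. Since $\kappa$ is bijective on $\n_K$, Lemma \ref{comm} applies to $\kappa\colon\fs\to\kappa(\fs)$ and gives $\Phi,p,q,r$.

Expand the elements of $\fG$ at $z=\infty$. The \emph{height} of an element is the largest height which occurs in it, and its \emph{leading term} is the component of that height. From \eqref{tri} and $\Phi(zy)=(qz+r)\Phi(y)$ we get
\begin{equation}\label{q}
q=\gamma^{-\delta}.
\end{equation}
It follows that on all of $\fG$ the map $\Phi$ preserves heights, and multiplies the part of weight $\beta$ of a leading term by $\gamma^{-\beta}$.

Let $\tau$ be the substitution $z\mapsto qz+r$. Then $\tau^{-1}\Phi$ is $K(z)$-linear. It preserves $\g\otimes K[[z^{-1}]]$, which is generated by $e_1,\dots,e_n$ and the elements of height $\le0$. Its value at $\infty$ preserves $\fb^-$ and each $\fb^-+Ke_i$, so it is inner. Therefore
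\[
\Phi=\tau\circ\Ad\bb^{-1},\qquad\bb\in G(K(z)),\qquad\bb(\infty)\in B^-(K).
\]

\smallskip
{\sl Step 2: equivariance.}
Let $L_s$ act on $\fG$ through the coefficients, with $L_sz=0$. For $y\in\n$ put
\[
\nabla_y=L_y+\ad y,\qquad\nabla'_y=L_y+\ad\kappa y.
\]
Since $L$ is a homomorphism, $\nabla_y$ preserves $\fs$. By \eqref{cocycle}, $\kappa\nabla_y=\nabla'_y\kappa$ on $\fs$. So $\partial=\Phi^{-1}\nabla'_y\Phi-\nabla_y$ is a derivation of the Lie algebra $\fG$ which vanishes on $p^2\n_K$.

For any $w\in\fG$ there is a non-zero multiple $p'$ of $p^2$ with $[w,p'\n_K]\subset p^2\n_K$. Then $[\partial w,p'\n_K]=0$, so $\partial w=0$. Extending $K$-linearly in $y$, we obtain
\begin{equation}\label{equiv}
L_s\Phi-\Phi L_s=\ad(\Phi s-\kappa s)\circ\Phi\qquad(s\in\n_K).
\end{equation}

\smallskip
{\sl Step 3: the decoration.}
Let $\Lambda=\n_K\cap\Phi^{-1}\n_K$, which is an $R$-lattice in $\fG$. We claim that
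\begin{equation}\label{chi}
\chi(s)=\chi(\Phi s)\qquad(s\in\Lambda).
\end{equation}
The left side of \eqref{equiv} does not raise heights. So $\Phi s-\kappa s$ is zero or has height $\le0$. For $s\in\Lambda$ it lies in $\n_K$, and hence it is zero.

Let $K_0\subset K$ be the field generated by the coefficients of the expansions of $\Phi y$, for $y\in\g[z^{\pm1}]$. By \eqref{equiv}, $L_s$ annihilates $K_0$ for every $s\in\Lambda$. The field $K_0$ contains $\gamma_i^{-1}$, the leading coefficient of $\Phi e_i$. So \eqref{equiv} shows that $K_0$ is stable under each $E_i$. It then contains $\vp_i$, because $E_i\gamma_i=2\gamma_i/\vp_i$. Thus $\cR\subset K_0$. Now Lemma \ref{descent} gives $L_sf=0$ for $s\in\Lambda$, and \eqref{df} gives \eqref{chi}.

\smallskip
{\sl Step 4: the point $z=0$.}
This step resembles the intertwining argument for simple supercuspidal representations \cite{GR}. By the Bruhat decomposition of $G(K((z)))$, write $\bb=u\nu u'$. Here $u,u'\in\hat U(K)$, and $\nu\in G(K[z^{\pm1}])$ represents an element $w$ of the extended affine Weyl group. Then $\Ad(\nu^{-1})e_i$ is a root vector of weight $w^{-1}\alpha_i$, and
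\begin{equation}\label{sum}
\sum_im_i\,w^{-1}\alpha_i=\delta.
\end{equation}
Let $\hat\n$ be the completion of $\n_K$ at $z=0$. Its continuous characters are invariant under $\hat U(K)$.

Suppose that $r\ne0$. The form $\chi$ vanishes on $z\Lambda$, and $\chi\circ\Phi$ vanishes on $(z-r)\Lambda$. So \eqref{chi} gives $\chi|_\Lambda=0$. The completion of $\tau^{-1}\n_K$ at $0$ is $\g\otimes K[[z]]$. Hence $\chi$ vanishes on $\hat\n\cap\Ad\nu(\g\otimes K[[z]])$. But by \eqref{sum} some $w^{-1}\alpha_i$ has non-negative degree in $z$, and then $e_i$ lies in this intersection. This contradiction shows that $r=0$.

Now $\chi\circ\tau$ is a character of $\hat\n$, and \eqref{chi} becomes
\[
\chi(y)=\chi\bigl(\tau\Ad(\nu^{-1})y\bigr)\qquad(y\in\hat\n\cap\Ad\nu(\hat\n)).
\]
Taking $y=e_i$, we see that $w^{-1}\alpha_i$ is simple whenever it is positive. So every $w^{-1}\alpha_i$ has height at most $1$. By \eqref{sum}, all of them have height exactly $1$. Thus $\Ad\nu^{-1}$ maps the set $\{e_0,\dots,e_n\}$ onto $\{q^{-1}e_0,e_1,\dots,e_n\}$.

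By \cite{Ko}, there is an invariant polynomial on $\g$ whose value at $se_{-\theta}+e_1+\dots+e_n$ is $s$. Evaluating it at $\sum_ie_i$ and at $\Ad(\nu^{-1})\sum_ie_i$, we get $q=1$. So $\nu\in\Omega$, and $\bb(x)\in\cL$ for general $x$. By \eqref{q}, $\prod\gamma_i^{m_i}=1$.

\smallskip
{\sl Step 5: conclusion.}
We now have $\Phi=\Ad\bb^{-1}$. So \eqref{equiv} for $s=e_i$ reads
\[
E_i\bb=e_i\bb-\gamma_i^{-1}\bb\,e_i.
\]
By \eqref{io}, $da'/da=\gamma_i(x_i(a)\cdot x)^{-1}$. Integrating, we obtain
\[
\bb(x_i(a)\cdot x)=x_i(a)\,\bb(x)\,x_i(-a').
\]
For given $a$, only one value of $a'$ puts the right side in $\hat B^-$. Comparing with \eqref{step}, we conclude that $\bb$ preserves $\vep_i$ and $\vp_i$ and commutes with $e_i^c$. This is (i). Statement (ii) holds because a step adds $a-a'$ to both $f$ and $F\circ\bb$, and preserves the Drinfeld polynomials. Statement (iii) follows from Proposition \ref{loops}(i). \qed

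\subsection{Proof of Theorem \ref{main4}}

Suppose that such a crystal exists. By our standing assumption $|J|\ge3$, so Theorem \ref{main3} applies to its restriction to $J$. It gives $\prod_{j\in J}\gamma_j^{m_j}=1$. Since $A$ is indecomposable, some $i\notin J$ is joined to $J$. The action $e_i^c$ multiplies this product by $c^k$, where $k=\sum_{j\in J}m_ja_{ij}<0$. This is a contradiction.

Finally, a connected simple graph which is not of finite type contains an affine diagram as an induced subgraph. If the graph is of indefinite type, that subgraph is proper. \qed

\begin{thebibliography}{CDKR}

\bibitem[BK]{BK} A.~Berenstein and D.~Kazhdan, Geometric and unipotent crystals, Geom. Funct. Anal., Special Volume (2000), 188--236.

\bibitem[BK2]{BK2} A.~Berenstein and D.~Kazhdan, Geometric and unipotent crystals II: From unipotent bicrystals to crystal bases, Contemp. Math. 433 (2007), 13--88; arXiv:math/0601391.

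\bibitem[BZ]{BZ} A.~Berenstein and A.~Zelevinsky, Total positivity in Schubert varieties, Comment. Math. Helv. 72 (1997), 128--166.

\bibitem[CDKR]{CDKR} M.~Cowling, F.~De Mari, A.~Kor\'anyi and H.~M.~Reimann, Contact and conformal maps in parabolic geometry I, Geom. Dedicata 111 (2005), 65--86.

\bibitem[FZ]{FZ} S.~Fomin and A.~Zelevinsky, Double Bruhat cells and total positivity, J. Amer. Math. Soc. 12 (1999), 335--380.

\bibitem[F]{F} G.~Frieden, Affine type $A$ geometric crystal on the Grassmannian, J. Combin. Theory Ser. A 167 (2019).

\bibitem[GR]{GR} B.~Gross and M.~Reeder, Arithmetic invariants of discrete Langlands parameters, Duke Math. J. 154 (2010), 431--508.

\bibitem[Kac]{Kac} V.~Kac, Infinite dimensional Lie algebras, 3rd ed., Cambridge University Press, 1990.

\bibitem[KKN]{KKN} Y.~Kanakubo, G.~Koshevoy and T.~Nakashima, An algorithm for Berenstein--Kazhdan decoration functions and trails for classical Lie algebras, Int. Math. Res. Not. (2024).

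\bibitem[K]{K} M.~Kashiwara, On crystal bases of the $q$-analogue of universal enveloping algebras, Duke Math. J. 63 (1991), 465--516.

\bibitem[KNO]{KNO} M.~Kashiwara, T.~Nakashima and M.~Okado, Affine geometric crystals and limit of perfect crystals, Trans. Amer. Math. Soc. 360 (2008), 3645--3686.

\bibitem[KNO2]{KNO2} M.~Kashiwara, T.~Nakashima and M.~Okado, Tropical $R$ maps and affine geometric crystals, Represent. Theory 14 (2010), 446--509.

\bibitem[Ko]{Ko} B.~Kostant, The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group, Amer. J. Math. 81 (1959), 973--1032.

\bibitem[LP]{LP} T.~Lam and P.~Pylyavskyy, Affine geometric crystals in unipotent loop groups, Represent. Theory 15 (2011), 719--728.

\bibitem[N1]{N1} T.~Nakashima, Geometric crystals on Schubert varieties, J. Geom. Phys. 53 (2005), 197--225.

\bibitem[N2]{N2} T.~Nakashima, Epsilon systems on geometric crystals of type $A_n$, SIGMA 6 (2010), 023.

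\bibitem[N3]{N3} T.~Nakashima, Decorations on geometric crystals and monomial realizations of crystal bases for classical groups, arXiv:1301.7301.

\bibitem[O]{O} M.~Okado, Decoration functions for affine geometric crystals associated to cominuscule representations, arXiv:2612.08517.

\bibitem[St]{St} J.~Stembridge, A local characterization of simply-laced crystals, Trans. Amer. Math. Soc. 355 (2003), 4807--4823.

\bibitem[Su]{Su} H.~Sussmann, Orbits of families of vector fields and integrability of distributions, Trans. Amer. Math. Soc. 180 (1973), 171--188.

\bibitem[Y]{Y} K.~Yamaguchi, Differential systems associated with simple graded Lie algebras, Adv. Stud. Pure Math. 22 (1993), 413--494.

\end{thebibliography}

\end{document}
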